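\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title{Exact Lense--Thirring black holes and their complete Killing tower}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, in every dimension $d\geq4$ and for arbitrary ratios of the rotation parameters, the generalized Lense--Thirring ansatz contains black holes that solve field equations exactly, rather than to linear order in the rotation. The theory is gravity coupled to a dilaton, a 3-form, and a Yang--Mills field with the heterotic couplings. The solutions have regular spherical horizons and linear dilaton asymptotics, and obey the dominant energy condition. We then find all Killing tensors, of all ranks, of every rotating generalized Lense--Thirring spacetime. For rationally independent spins there are, besides the metric, exactly $\binom{n}{2}$ irreducible Killing tensors of rank 2 and $\binom{n}{3}$ of rank 3, where $n=\lfloor d/2\rfloor$, and none of higher rank. This settles the question of whether the Killing tower terminates. Resonant spins give rise to new symmetries: in each $d\geq5$ the exact black holes realize irreducible Killing tensors of any prescribed rank, and in each $d\geq6$ the number of hidden symmetries can be made arbitrarily large while the number of explicit ones stays fixed.
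\end{abstract}

\maketitle

\section{Introduction}

Constants of geodesic motion that are linear in the momenta come from isometries. Those of higher degree have no counterpart among transformations of the spacetime and are known as {\em hidden symmetries}. They are described by {\em Killing tensors} \cite{WP}: the function $K=K^{\alpha_1\dots\alpha_s}p_{\alpha_1}\cdots p_{\alpha_s}$ is conserved precisely when
\be\label{KT}
\nabla^{(\beta}K^{\alpha_1\dots\alpha_s)}=0\,.
\ee
We shall identify a symmetric tensor with this function. Symmetrized products then become ordinary products, the {\em Schouten--Nijenhuis (SN) bracket} becomes the Poisson bracket, and \eqref{KT} reads $\{K,\cH\}=0$, with $\cH=g^{\alpha\beta}p_\alpha p_\beta$.

A Killing tensor is {\em irreducible} if it is not a polynomial in the metric and in Killing tensors of lower rank. By the number of irreducible tensors of rank $s$ we mean the dimension of the space of rank-$s$ Killing tensors modulo the reducible ones. The irreducible tensors known for the Kerr metric \cite{Carter} and its higher-dimensional relatives \cite{FKK} all have rank 2. Examples of higher rank have been built by lifting integrable mechanical systems \cite{GHKW,CG}, but these are not black holes.

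Following an observation in four dimensions \cite{Baines}, Gray and Kubiz\v n\'ak \cite{GK} introduced the {\em generalized Lense--Thirring spacetimes}. These are slowly rotating black holes with a quadratically growing (with dimension) number of exact rank-2 Killing tensors, whose SN brackets generate tensors of higher rank. The ansatz was later extended to other theories \cite{GHKMS}, and the Hamilton--Jacobi and Klein--Gordon equations were separated \cite{Sadeghian,GKKM}. Gray, Odak, Krtou\v s, and Kubiz\v n\'ak \cite{GOKK} then traced the tower to the Killing vectors of the sphere.

These works leave two issues open. First, the metrics solve the field equations only to linear order in the rotation, and as exact geometries they were expected to need exotic matter \cite{GK}. The exact realization identified in \cite{GOKK}, the black hole of \cite{CGL}, is four-dimensional and has no higher-rank tower. Second, the content of the tower is unknown. The irreducibility of the rank-3 tensor in \cite{GK} is conditional, the termination of the tower is posed as an open problem in \cite{GHKMS}, and the nested brackets are suggested to be irreducible in \cite{GOKK}.

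In this paper we resolve both issues. We construct exact black holes of the generalized Lense--Thirring form in all dimensions (Theorem~\ref{T1}), and determine all Killing tensors for the whole ansatz, including the metrics of \cite{GK} (Theorem~\ref{T2}). The known tower turns out to end at rank 3 (Theorem~\ref{T3}). For resonant spins, however, there are further Killing tensors, of arbitrarily high rank (Theorem~\ref{T4}). We are not aware of earlier exact black hole solutions with a spherical horizon and irreducible Killing tensors of rank above two.

\section{Generalized Lense--Thirring spacetimes}

Let us first fix the notation. We write $d=2m+1+\epsilon\geq4$, with $\epsilon\in\{0,1\}$, and put
\be
n=m+\epsilon=\lfloor d/2\rfloor\,,\qquad D=d-2\,.
\ee
The unit sphere $S^D\subset\mathbb{R}^{d-1}$ is parametrized by $x_{2j-1}+ix_{2j}=\mu_je^{i\phi_j}$ for $j\leq m$, and by $x_{d-1}=\mu_n$ when $\epsilon=1$. The generalized Lense--Thirring metric is \cite{GK,GHKMS}
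\begin{align}\label{LT}
ds^2={}&-Nf\,dt^2+\frac{dr^2}{f}+r^2\sum_{j=1}^n d\mu_j^2\nonumber\\
&+r^2\sum_{j=1}^m\mu_j^2\bigl(d\phi_j+\omega_j\,dt\bigr)^2\,.
\end{align}
Here $N$, $f$, and $\omega=(\omega_1,\dots,\omega_m)$ are smooth functions of $r$ on an open interval $I\subset(0,\infty)$, where $N,f>0$. We call the metric {\em rotating} if $\omega$ is not constant; otherwise it is a spherically symmetric metric written in a rotating frame. The slowly rotating black holes of \cite{GK} have
\be\label{slow}
N=1\,,\quad f=1-\frac{2M}{r^{d-3}}+\frac{r^2}{\ell^2}\,,\quad
\omega_j=\frac{2Ma_j}{r^{d-1}}\,.
\ee

Let $\pi_A$, with $x\cdot\pi=0$, be the momenta on the sphere. Its Killing vectors and inverse metric are
\be
L_{AB}=x_A\pi_B-x_B\pi_A\,,\qquad L^2=\sum_{A<B}L_{AB}^2\,.
\ee
With $E=p_t$ and $J_j=p_{\phi_j}=L_{2j-1,2j}$, we have
\be\label{Ham}
\cH=-\frac{(E-\omega\cdot J)^2}{Nf}+fp_r^2+\frac{L^2}{r^2}\,.
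\ee

\section{Exact rotating black holes in all dimensions}

Consider the string frame action
\begin{align}\label{action}
S=\int d^dx\sqrt{-\tilde g}\,e^{-2\Phi}\Bigl(&\tilde R+4(\nabla\Phi)^2
-\frac1{12}H_{\alpha\beta\gamma}H^{\alpha\beta\gamma}\nonumber\\
&-\frac14F^{ab}_{\alpha\beta}F^{ab\,\alpha\beta}\Bigr)\,.
\end{align}
Here $F=dA+A\wedge A$ is an $SO(D)$ field strength, all $a,b=1,\dots,D$ are summed over, and the 3-form contains the usual Chern--Simons term, so that
\be\label{Bianchi}
dH=-\tfrac12F^{ab}\wedge F^{ab}\,.
\ee
The gauge coupling has been absorbed in the unit of length. For $d=10$ this is the bosonic action of two-derivative heterotic supergravity with the gauge field in an $SO(8)$ subgroup. For $d=4$ it is the Einstein--Maxwell-dilaton-axion theory. The Einstein frame metric is $g=e^{-4\Phi/D}\tilde g$.

Given rotation parameters $a_j$, let $X$ be the antisymmetric matrix for which the vector field $Xx$ equals $\sum_ja_j\partial_{\phi_j}$. Choose a local orthonormal frame $u_a(x)\in\mathbb{R}^{d-1}$ tangent to the sphere, and define
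\begin{gather}
W=\frac{dt}{r^D}\,,\qquad \xi_a=u_a\cdot Xx\,,\qquad Y_{ab}=u_a\cdot Xu_b\,,\nonumber\\
e^a=u_a\cdot dx+\xi_aW\,.\label{defs}
\end{gather}

\begin{theorem}\label{T1}
For any $d\geq4$ and any constants $M,a_1,\dots,a_m$, the Einstein frame metric
\begin{align}\label{sol}
ds^2={}&-r^2h\,dt^2+\frac{2D}{D-1}\frac{dr^2}{h}+r^2\sum_{j=1}^nd\mu_j^2\nonumber\\
&+r^2\sum_{j=1}^m\mu_j^2\Bigl(d\phi_j+\frac{a_j}{r^D}\,dt\Bigr)^2\,,\\
h={}&1-\frac{2M}{r^D}+\frac{a^2}{r^{2D}}\,,\qquad a^2=\sum_{j=1}^ma_j^2\,,\nonumber
\end{align}
together with the fields
\begin{gather}
e^{-2\Phi}=r^D\,,\qquad H=dW\wedge\xi_ae^a\,,\nonumber\\
A^{ab}=u_a\cdot du_b+Y_{ab}W\,,\label{matter}
\end{gather}
is an exact solution of the theory \eqref{action}, \eqref{Bianchi}.
\end{theorem}

The field equations are verified in appendix~\ref{AppA}. The metric is of the form \eqref{LT}, with
\be
N=\frac{2Dr^2}{D-1}\,,\quad f=\frac{D-1}{2D}\,h\,,\quad\omega_j=\frac{a_j}{r^D}\,.
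\ee
At second order in the spins, the curvature of such a metric depends on the angles through $\xi_a\xi_b$. The 3-form cancels this dependence in the angular components of the Einstein equations. In the remaining components, the 3-form and the gauge field complete it to a constant:
\be\label{const}
2\xi_a\xi_a+Y_{ab}Y_{ab}=\operatorname{tr}X^TX=2a^2\,.
\ee

A change of the frame $u_a$ is a gauge transformation, so the fields are globally defined, with $A$ a connection on the frame bundle of the sphere. For $M>0$ and $a^2\leq M^2$, the solution is a black hole with a round horizon at
\be
r_+^D=M+\sqrt{M^2-a^2}\,.
\ee
The horizon rotates with angular velocities $-a_j/r_+^D$, and all fields extend analytically across it (see appendix~\ref{AppA}). In the Einstein frame the matter Lagrangian is
\be
-\frac4D(\nabla\Phi)^2-\frac1{12}e^{-8\Phi/D}H^2-\frac14e^{-4\Phi/D}F^2\,.
\ee
The stress tensor is thus a positive combination of the standard stress tensors of a 1-form, a 3-form, and 2-forms, and so obeys the {\em dominant energy condition}. The spacetime is not asymptotically flat: at large $r$ it approaches a linear dilaton background, with string metric $\mathbb{R}^{1,1}\times S^D$.

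Let us relate the solution to earlier work. For $d=4$, \eqref{sol} is the metric found by Cl\'ement, Gal'tsov, and Leygnac \cite{CGL}, whose radial coordinate is our $r^2$. For $a_j=0$, the string metric is the product of a two-dimensional black hole and a sphere, as in the throats of non-supersymmetric heterotic branes \cite{FKWY,branes}. The $(t,r)$ part of the string metric is the charged black hole of \cite{MNY}. The idea of fibering the sphere over it, and of exploiting an identity such as \eqref{const}, comes from consistent group and coset reductions of string theory \cite{DNP85,CGLP}; see also \cite{T11}.

\section{The complete set of Killing tensors}

Let us now return to the general metric \eqref{LT}. It is convenient to allow complex Killing tensors; the real ones are their real and imaginary parts.

Every Killing tensor of a round sphere is a polynomial in its Killing vectors \cite{Takeuchi,Thompson}. We denote the algebra of these polynomials in the $L_{AB}$ by $\cR$. It splits into subspaces of definite {\em weight} $k\in\mathbb{Z}^m$,
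\be
\cR_k=\{C\in\cR:\ \partial_{\phi_j}C=ik_jC\ \text{for all }j\}\,.
\ee
We also define the {\em resonance lattice}
\be
\Lambda=\{k\in\mathbb{Z}^m:\ k\cdot\omega(r)\ \text{is independent of }r\}\,.
\ee

\begin{theorem}\label{T2}
The Killing tensors of a rotating metric \eqref{LT} on $\mathbb{R}\times I\times S^D$ are precisely the linear combinations (of a given rank) of
\be\label{all}
\cH^{\,j}E^{\,l}\,e^{i(k\cdot\omega)t}\,C\,,\qquad k\in\Lambda\,,\quad C\in\cR_k\,,
\ee
where $j,l$ are non-negative integers.
\end{theorem}

The conservation of \eqref{all} follows from \eqref{Ham}; for $k\cdot\omega=0$ it is the lifting criterion of \cite{GOKK}. The new statement is that there are no other Killing tensors, whatever their rank or time dependence, and whatever the functions $N$, $f$, and $\omega$. This is proved in appendix~\ref{AppB}.\footnote{The Killing equation prolongs to parallel transport for a linear connection on a bundle of finite rank, e.g. \cite{HTY}. Since the spacetime is simply connected, for analytic metric functions any Killing tensor on a connected open subset extends globally. Our statements then also hold locally.}

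For both the slowly rotating black holes \eqref{slow} (with $M\neq0$) and the exact ones \eqref{sol}, we have
\be\label{Lam}
\Lambda=\{k\in\mathbb{Z}^m:\ k_1a_1+\dots+k_ma_m=0\}\,,
\ee
and the exponential in \eqref{all} is absent. For equal values of the spins, the two families therefore have the same algebra of Killing tensors.

The functions $\cH$ and $E$ are algebraically independent over the remaining factors in \eqref{all}, since those do not contain $p_r$ or $p_t$. Apart from $E$, the irreducible Killing tensors are thus the minimal generators of $\bigoplus_{k\in\Lambda}\cR_k$. This is the ring of invariants of a closed subgroup of $U(1)^m$, so by Hilbert's theorem \cite{Weyl} there are finitely many of them in any given spacetime.

\section{Irreducible Killing tensors}

To count the generators, we combine $v_A=(x_A,\pi_A)$ into doublets of $SL(2)$, so that $L_{AB}=\det(v_A,v_B)$. By the first fundamental theorem of invariant theory \cite{Weyl}, polynomials in these determinants are exactly the $SL(2)$-invariant polynomials in the $v_A$. Any pair $(x,\pi)$ with $x\neq0$ can be brought to $|x|=1$, $x\cdot\pi=0$ by $SL(2,\mathbb{R})$. We may therefore drop the constraints and identify $\cR$ with this ring of invariants.

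We shall also use the complex doublets $w_{\pm j}=v_{2j-1}\pm iv_{2j}$, supplemented by $w_0=v_{d-1}$ when $\epsilon=1$, and the corresponding basis of Killing vectors of the sphere,
\be
[\sigma,\tau]=\det(w_\sigma,w_\tau)\,.
\ee
An index $\pm j$ contributes $\pm1$ to the weight $k_j$, and the index $0$ contributes nothing.

\subsection{Termination of the tower}

Split the Cartesian indices into $n$ blocks, $B_j=\{2j-1,2j\}$ for $j\leq m$, and $B_n=\{d-1\}$ when $\epsilon=1$. For $i<j<l\leq n$ define
\begin{align}
K_{ij}&=\sum_{A\in B_i}\sum_{B\in B_j}L_{AB}^2\,,\label{K2}\\
K_{ijl}&=\sum_{A\in B_i}\sum_{B\in B_j}\sum_{C\in B_l}L_{AB}L_{BC}L_{CA}\,.\label{K3}
\end{align}
These have weight zero. The rank-2 tensors of \cite{GK} are sums of the $K_{ij}$ and the $J_j^2$, while $K_{ijl}$ is proportional to $\{K_{ij},K_{jl}\}$. Such expressions are familiar from the generalized Racah algebra, which was described as the commutant of $\mathfrak{o}(2)^{\oplus m}$ in \cite{GVVZ}, with the help of the same dual $SL(2)$.

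\begin{theorem}\label{T3}
The algebra $\cR_0$ is generated by $J_j$, $K_{ij}$, and $K_{ijl}$. Hence every nested SN bracket of the $K_{ij}$ of rank 4 or more is reducible. If $\Lambda=\{0\}$, the spacetime has exactly $m+1$ independent Killing vectors, $\binom n2$ irreducible Killing tensors of rank 2, $\binom n3$ of rank 3, and none of higher rank.
\end{theorem}

\begin{proof}
Expand an element of $\cR_0$ in the components of the $w_\sigma$. Each monomial has the same degree in $w_j$ as in $w_{-j}$. Its total degree is even, so its degree in $w_0$ is even as well. It is thus a product of components of the tensors $w_j\otimes w_{-j}$ and $w_0\otimes w_0$. Their antisymmetric parts are proportional to the $J_j$, and their symmetric parts are the $2\times2$ matrices
\be
S_j=\sum_{A\in B_j}v_A\otimes v_A\,,\qquad j=1,\dots,n\,.
\ee
Our element is therefore a polynomial in $J_j$ and $S_j$. By complete reducibility, this polynomial can be chosen $SL(2)$-invariant, with $J_j$ and $S_j$ treated as independent variables.

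Now, $SL(2,\mathbb{C})$ acts on symmetric matrices as $SO(3,\mathbb{C})$ acts on vectors, with the determinant as the quadratic form. The invariants of any number of vectors under this group are generated by their scalar and triple products \cite{Weyl}. The scalar products follow from $\det S_j=J_j^2$ (zero for the one-element block) and
\be
\det(S_i+S_j)-\det S_i-\det S_j=K_{ij}\,.
\ee
The triple product of $v_A\otimes v_A$, $v_B\otimes v_B$, and $v_C\otimes v_C$ is a Vandermonde determinant, proportional to $L_{AB}L_{BC}L_{CA}$. By multilinearity, that of $S_i,S_j,S_l$ is proportional to $K_{ijl}$. This proves the first claim. The second follows because $\cR_0$ is closed under the bracket.

For $\Lambda=\{0\}$ it remains to show that \eqref{K2} and \eqref{K3} are linearly independent modulo products. Every product of total rank 2 or 3 in $\cR_0$ contains a factor $J_j$. Set $v_{2j}=0$ for all $j\leq m$. All $J_j$ then vanish, while
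\be
K_{ij}\to\ell_{ij}^2\,,\qquad K_{ijl}\to\ell_{ij}\ell_{jl}\ell_{li}\,,
\ee
with $\ell_{ij}=L_{2i-1,2j-1}$. These non-zero polynomials have distinct multidegrees in the remaining doublets, so they are linearly independent.
\end{proof}

For rationally independent spins, this confirms the rank-2 count of \cite{GK} and shows it to be exhaustive. The total number of irreducible hidden symmetries is $\binom n2+\binom n3=\binom{n+1}3$, which grows {\em cubically} with the dimension.

\subsection{Resonant spins}

Nested brackets of the $K_{ij}$ can only produce tensors of weight zero. Those of non-zero weight behave very differently, and resemble the extra integrals of an oscillator with commensurate frequencies \cite{JH}.

\begin{theorem}\label{T4}
Consider the black holes \eqref{sol} or \eqref{slow} in $d\geq5$, with $a_2,\dots,a_m$ linearly independent over $\mathbb{Q}$.

(i) Let $s\geq2$ be an integer and $sa_1=(s-2+\epsilon)a_2$. Then the real and imaginary parts of
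\be\label{Ts}
T=[1,-2]^{s-1}\times
\begin{cases}[1,2]\,,&\epsilon=0\,,\\ [1,0]\,,&\epsilon=1\,,\end{cases}
\ee
are irreducible Killing tensors of rank $s$. Neither is a function of Killing tensors of lower rank.

(ii) Let $s\geq3$ be odd and $a_2=sa_1$. Then the number of irreducible Killing tensors of rank $s$ is at least
\be\label{many}
2\binom{(s-1)/2+n-2}{n-2}\,.
\ee

In both cases there are exactly $m+1$ independent Killing vectors.
\end{theorem}

\begin{proof}
A non-zero product of $s'$ brackets $[\sigma,\tau]$ carries $2s'$ indices, none of them more than $s'$ times. Its weight therefore obeys
\be\label{bound}
|k_j|\leq s'\,,\qquad \sum_jk_j\ \text{is even if }\epsilon=0\,.
\ee

In case (i), $T$ has weight $k=(s,2-\epsilon-s,0,\dots,0)$. This lies in $\Lambda$, so $T$ is a Killing tensor. If $\epsilon=1$ or $s$ is odd, then $\Lambda=\mathbb{Z}k$. Otherwise $\Lambda$ is generated by $k/2$, whose entries add up to $1$, and its odd multiples are excluded by \eqref{bound}. In either case, only integer multiples of $k$ occur in \eqref{all}. By \eqref{bound}, all Killing tensors of rank below $s$ then have weight zero. In particular, the Killing vectors are spanned by $E$ and the $J_j$. Any function of these lower-rank tensors is annihilated by $\partial_{\phi_1}$, whereas $\partial_{\phi_1}T=isT$.

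In case (ii), $\Lambda$ is generated by $k=(s,-1,0,\dots,0)$, and again all Killing tensors of rank below $s$ have weight zero. Put $Z_j=[1,j][1,-j]$ for $2\leq j\leq m$, and $Z_n=[1,0]^2$ if $\epsilon=1$. The tensors
\be
[1,-2]\,Z_2^{b_2}\cdots Z_n^{b_n}\,,\qquad b_2+\dots+b_n=\frac{s-1}2\,,
\ee
have rank $s$, weight $k$, and distinct multidegrees in the $w_\sigma$. They and their complex conjugates are thus linearly independent modulo tensors of weight zero, and their number is \eqref{many}.
\end{proof}

Only the ratios of the spins enter, so these conditions are compatible with a non-degenerate horizon and with arbitrarily slow rotation. For $d\geq6$ we have $n\geq3$, and \eqref{many} is unbounded as $s$ grows.

\subsection{Five and six dimensions}

Let us illustrate the results in the lowest dimensions. In $d=5$, the algebra $\cR$ is generated by $J_1$, $J_2$, and
\be
U_\pm=[\pm1,\pm2]\,,\qquad V_\pm=[\pm1,\mp2]\,.
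\ee
Since $U_+U_-$ and $V_+V_-$ lie in $\cR_0$, each non-zero $\cR_k$ equals $\cR_0\,U^bV^c$. Here $k=(b+c,b-c)$, and $U^b$ stands for $U_\pm^{|b|}$ according to the sign of $b$ (similarly for $V^c$). The resonance condition \eqref{Lam} reads
\be\label{res5}
b(a_1+a_2)+c(a_1-a_2)=0\,.
\ee
Let $a_1^2\neq a_2^2$. For incommensurate spins, $K_{12}$ is the only irreducible hidden symmetry. For commensurate spins there are exactly two more, the real and imaginary parts of $U^bV^c$, where $(b,c)$ is the coprime solution of \eqref{res5}. Their rank is $|b|+|c|$. For example, it is 2 for $a_1=0$, 3 for $a_2=3a_1$, and 4 for $a_2=2a_1$.

In $d=6$ with incommensurate spins, the irreducible hidden symmetries are $K_{12}$, $K_{13}$, $K_{23}$, and $K_{123}$. The last is the rank-3 tensor of \cite{GK}, whose irreducibility is now unconditional, while the rank-4 tensors generated from it are reducible. For $a_2=sa_1$ with odd $s\geq3$, at least $s+1$ additional irreducible tensors of rank $s$ appear, although there are still only three Killing vectors.

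\section{Conclusions}

We have shown that the Killing tower of the generalized Lense--Thirring spacetimes requires neither an approximation nor exotic matter. It is carried by exact black holes in all dimensions, all the way to extremality. We have also determined the tower completely. For almost all spins its irreducible members have rank at most 3, whereas resonant spins produce irreducible tensors of any rank, already in five dimensions.

The exact solutions have linear dilaton asymptotics, and we have treated them as solutions of the classical theory \eqref{action}, without string corrections. We have not studied their stability; the four-dimensional member was argued in \cite{CGL} to be superradiantly unstable. It would be interesting to know whether a comparably simple theory admits exact asymptotically flat or AdS black holes with the same symmetries.

\appendix

\section{Field equations and regularity}\label{AppA}

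In this appendix we prove Theorem~\ref{T1}. We work in the string frame and omit the tildes. Besides \eqref{Bianchi}, the field equations are
\begin{gather}
R_{\alpha\beta}+2\nabla_\alpha\nabla_\beta\Phi
=\tfrac14H^2_{\alpha\beta}+\tfrac12F^2_{\alpha\beta}\,,\label{eE}\\
R+4\Box\Phi-4(\nabla\Phi)^2=\tfrac1{12}H^2+\tfrac14F^2\,,\label{eD}\\
d(e^{-2\Phi}{*H})=0\,,\label{eH}\\
e^{2\Phi}\sD^\alpha(e^{-2\Phi}F^{ab}_{\alpha\beta})
=-\tfrac12H_\beta{}^{\gamma\delta}F^{ab}_{\gamma\delta}\,.\label{eF}
\end{gather}
Here $H^2_{\alpha\beta}=H_{\alpha\gamma\delta}H_\beta{}^{\gamma\delta}$ and $F^2_{\alpha\beta}=F^{ab}_{\alpha\gamma}F^{ab}_\beta{}^{\gamma}$, with traces $H^2$ and $F^2$, and $\sD$ is the gauge covariant derivative.

Take the metric $ds_2^2+e^ae^a$, and the fields $A$ and $H$ of \eqref{matter}. For the moment, let the two-dimensional metric $ds_2^2=\eta_{\mu\nu}e^\mu e^\nu$ be arbitrary, and likewise the 1-form $W$ and the function $\Phi$ on it. We write $G=dW$, $G^2_{\mu\nu}=G_{\mu\rho}G_\nu{}^\rho$, $G^2=G_{\mu\nu}G^{\mu\nu}$, $\xi^2=\xi_a\xi_a$, and $Y^2=Y_{ab}Y_{ab}$.

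{\em Structure equations.} Let $U$ be the orthogonal matrix with columns $(u_1,\dots,u_D,x)$, and set
\begin{align}
\Xi&=U^{-1}XU=\begin{pmatrix}Y&\xi\\-\xi^T&0\end{pmatrix},\nonumber\\
\Omega&=U^{-1}dU+\Xi\,W=\begin{pmatrix}A&e\\-e^T&0\end{pmatrix}.\label{Om}
\end{align}
The trace of $\Xi^T\Xi$ gives \eqref{const}. The connection $\Omega$ is a gauge transform of the Abelian connection $XW$. Hence $d\Omega+\Omega\wedge\Omega=\Xi\,G$ and $d\Xi+[\Omega,\Xi]=0$, or in blocks,
\begin{align}
F^{ab}&=e^a\wedge e^b+Y_{ab}G\,,&\sD e^a&=\xi_aG\,,\nonumber\\
\sD Y_{ab}&=\xi_be^a-\xi_ae^b\,,&\sD\xi_a&=Y_{ab}e^b\,.\label{str}
\end{align}
The Levi-Civita connection 1-forms are then
\begin{gather}
\Gamma_{ab}=A^{ab}\,,\qquad\Gamma_{a\mu}=\tfrac12\xi_aG_{\mu\nu}e^\nu\,,\nonumber\\
\Gamma_{\mu\nu}=\Gamma^{(2)}_{\mu\nu}-\tfrac12G_{\mu\nu}\xi_ae^a\,,\label{LC}
\end{gather}
and the Ricci tensor takes the standard Kaluza--Klein form \cite{DNP86},
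\begin{align}
R_{\mu\nu}&=R^{(2)}_{\mu\nu}-\tfrac12\xi^2G^2_{\mu\nu}\,,\qquad
R_{\mu a}=\tfrac12\xi_a\nabla^\nu G_{\mu\nu}\,,\nonumber\\
R_{ab}&=(D-1)\delta_{ab}+\tfrac14\xi_a\xi_bG^2\,,
\end{align}
where derivatives of $G$ refer to $ds_2^2$. From \eqref{LC} we also find $\nabla_a\nabla_b\Phi=0$ and $2\nabla_\mu\nabla_a\Phi=-\xi_aG_{\mu\nu}\nabla^\nu\Phi$, while $\nabla_\mu\nabla_\nu\Phi$ is the two-dimensional Hessian.

{\em Einstein and dilaton equations.} Since $H_{\mu\nu a}=G_{\mu\nu}\xi_a$, the sources have no mixed components, and
\begin{align}
H^2_{\mu\nu}&=2\xi^2G^2_{\mu\nu}\,,&H^2_{ab}&=\xi_a\xi_bG^2\,,\nonumber\\
F^2_{\mu\nu}&=Y^2G^2_{\mu\nu}\,,&F^2_{ab}&=2(D-1)\delta_{ab}\,.
\end{align}
The $(ab)$ components of \eqref{eE} hold identically. By \eqref{const}, its other components and \eqref{eD} reduce to
\begin{gather}
\nabla^\nu(e^{-2\Phi}G_{\mu\nu})=0\,,\label{r1}\\
R^{(2)}_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi=a^2G^2_{\mu\nu}\,,\label{r2}\\
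R^{(2)}+4\Box\Phi-4(\nabla\Phi)^2+\beta^2=\tfrac12a^2G^2\,,\label{r3}
\end{gather}
where $\beta^2=D(D-1)/2$.

{\em The 3-form.} Using \eqref{str} and $G\wedge G=0$, we get
\be
dH=-Y_{ab}\,G\wedge e^a\wedge e^b=-\tfrac12F^{ab}\wedge F^{ab}\,,
\ee
which is \eqref{Bianchi}. By \eqref{r1}, $e^{-2\Phi}{*H}$ is a constant multiple of $\varepsilon_{ab\dots c}\,\xi_a\,e^b\wedge\dots\wedge e^c$. The exterior derivative of this form consists of a term proportional to $Y_{aa}$ and terms containing $\varepsilon_{ab\dots c}\xi_a\xi_b$. All of these vanish, so \eqref{eH} holds.

{\em The Yang--Mills field.} The non-zero components are $F^{ab}_{cd}=\delta^a_c\delta^b_d-\delta^a_d\delta^b_c$ and $F^{ab}_{\mu\nu}=Y_{ab}G_{\mu\nu}$. Since $\Gamma_{ab}=A^{ab}$, we have $\sD_\alpha F^{ab}_{cd}=0$. Equation \eqref{LC} further gives $\sD_cF^{ab}_{\mu d}=0$ and
\be
\sD_\rho F^{ab}_{\mu d}=-\tfrac12\xi_cG_{\mu\rho}F^{ab}_{cd}-\tfrac12\xi_dY_{ab}G^2_{\mu\rho}\,.
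\ee
As $\sD Y_{ab}$ has only angular components, it follows that
\be
\sD^\alpha F^{ab}_{\alpha d}=-\tfrac12\xi_dY_{ab}G^2\,,\quad
\sD^\alpha F^{ab}_{\alpha\nu}=Y_{ab}\nabla^\mu G_{\mu\nu}\,.
\ee
The first relation is the angular part of \eqref{eF}. By the second, the rest of \eqref{eF} follows from \eqref{r1}.

{\em The two-dimensional system.} It remains to solve \eqref{r1}--\eqref{r3}, which is done by the black hole of \cite{MNY}. Put
\be
ds_2^2=-h\,dt^2+\frac{dz^2}{h}\,,\quad e^{-2\Phi}=e^{\beta z}\,,\quad W=e^{-\beta z}dt\,.
\ee
Then \eqref{r1} holds. Moreover, $R^{(2)}_{\mu\nu}$, $2\nabla_\mu\nabla_\nu\Phi$, and $G^2_{\mu\nu}$ equal $\eta_{\mu\nu}$ times $-\frac12\partial_z^2h$, $-\frac12\beta\partial_zh$, and $-\beta^2e^{-2\beta z}$, respectively. Equations \eqref{r2} and \eqref{r3} become
\begin{align}
\partial_z(\partial_z+\beta)h&=2a^2\beta^2e^{-2\beta z}\,,\nonumber\\
(\partial_z+\beta)^2h&=\beta^2+a^2\beta^2e^{-2\beta z}\,.
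\end{align}
Both are solved by $h=1-2Me^{-\beta z}+a^2e^{-2\beta z}$. Setting $e^{\beta z}=r^D$ and multiplying the metric by $e^{-4\Phi/D}=r^2$ gives \eqref{sol}. \qed

{\em Regularity.} Introduce ingoing coordinates by
\be
dv=dt+\frac{dz}{h}\,,\quad\hat x=e^{-\psi X}x\,,\quad d\psi=e^{-\beta z}\frac{dz}{h}\,.
\ee
The matrices \eqref{Om} are unchanged under $U\to e^{-\psi X}U$, $W\to W+d\psi$. Up to an $SO(D)$ gauge transformation, the solution therefore keeps its form, now with
\be
ds_2^2=-h\,dv^2+2\,dv\,dz\,,\qquad W=e^{-\beta z}dv\,.
\ee
All fields are then analytic for $r>0$. The elements of $\cR_k$ with $k\in\Lambda$ are invariant under $e^{-\psi X}$, so the Killing tensors extend across the horizon as well.

\section{Completeness of the Killing tower}\label{AppB}

Here we prove Theorem~\ref{T2}. As in Bertrand's classical theorem, the idea is that an additional integral forces the frequencies of nearly circular orbits to be commensurate.

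Let $y$ be the proper radial distance, $dy=dr/\sqrt f$. We denote its conjugate momentum by $p$, and $d/dy$ by a prime. Then
\be
\cH=p^2+V\,,\qquad V=-\alpha\cE^2+\frac{L^2}{r^2}\,,
\ee
where $\alpha=1/(Nf)$ and $\cE=E-\omega\cdot J$. For $L>0$, the function $L$ generates the unit speed geodesic flow of the sphere. This flow is $2\pi$-periodic and preserves $\cH$. Its generator $\partial_\chi$ commutes with $\partial_t$ and $\partial_{\phi_j}$. A function $K$ is conserved precisely when
\be\label{cons}
\cD K-2\alpha\cE\,(\partial_t-\omega\cdot\partial_\phi)K+\frac{2L}{r^2}\,\partial_\chi K=0\,,
\ee
where $\cD=2p\,\partial_y-V'\partial_p$.

\subsection{Radial problems}

Fix a rank $s$, together with $\lambda\in\mathbb{C}$, $k\in\mathbb{Z}^m$, and $\kappa\in\mathbb{Z}$. We regard $c=(E,L,J)\in\mathbb{R}^{m+2}$ as a set of parameters, and define
\be\label{Theta}
\Theta=-2i\alpha\cE\,(\lambda-k\cdot\omega)+\frac{2i\kappa L}{r^2}\,.
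\ee
We shall meet two linear problems,
\begin{gather}
\cD P+\Theta P=0\,,\label{P1}\\
\cD Q=0\,,\qquad\cD P=2\alpha\cE\,Q\,.\label{P2}
\end{gather}
In both, $P$ and $Q$ are polynomials in $p$ of degree at most $s$, whose coefficients are smooth complex functions of $y$.

\begin{lemma}\label{L1}
A solution of either problem is determined by its value at any one $y_0$. If the solution space has dimension at least $q$ for all $c$ in a non-empty open set, then this is so for all $c$.
\end{lemma}

\begin{proof}
For $P=\sum_{j=0}^sb_j(y)p^j$, equation \eqref{P1} reads
\be
2b_j'=(j+2)V'b_{j+2}-\Theta b_{j+1}\,,\qquad0\leq j\leq s\,,
\ee
with $b_{s+1}=b_{s+2}=0$, together with $V'b_1=\Theta b_0$. The differential equations are solved by successive quadratures, starting from $j=s$. The result is linear in the values $b_j(y_0)$ and polynomial in $c$. For each $y$, the remaining equation is then a linear condition on the $b_j(y_0)$, with coefficients polynomial in $c$. The solution space has dimension at least $q$ exactly when all minors of a given size of this family of conditions vanish. The minors are polynomials in $c$, so if they vanish on an open set they vanish identically. Problem \eqref{P2} has the same triangular structure, with $Q$ integrated first.
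\end{proof}

\begin{lemma}\label{L2}
If $V$ is not constant, every solution of $\cD P=0$ that is polynomial in $p$ is a polynomial in $\cH$ with constant coefficients.
\end{lemma}

\begin{proof}
Eliminating $p^2$, write uniquely $P=A(y,\cH)+pB(y,\cH)$, with $A$ and $B$ polynomial in $\cH$. The equation splits into $\partial_yA=0$ and $2(\cH-V)\partial_yB=V'B$, with derivatives taken at fixed $\cH$. By the latter, the polynomial $(\cH-V)B^2$ is independent of $y$. It vanishes at each of the infinitely many values of $V$, so $B=0$.
\end{proof}

\begin{lemma}\label{L3}
Suppose that $V'(y_0)=0$ and $\nu^2\equiv-2V''(y_0)\neq0$.

(i) If \eqref{P1} has a non-zero solution, then $\Theta(y_0)\in\nu\mathbb{Z}$.

(ii) If $\cE(y_0)\neq0$, then every solution of \eqref{P2} has $Q=0$.
\end{lemma}

\begin{proof}
We use Taylor expansions in $\eta=y-y_0$ and $p$. The operator $\cD$ is the sum of
\be
\cD_0=2p\,\partial_\eta+\tfrac12\nu^2\eta\,\partial_p\,,
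\ee
which preserves the degree, and of terms that raise it. The linear forms $\zeta_\pm=p\pm\nu\eta/2$ obey $\cD_0\zeta_\pm=\pm\nu\zeta_\pm$. Thus $\cD_0$ is diagonal on monomials in $\zeta_\pm$, its eigenvalues lie in $\nu\mathbb{Z}$, and its kernel is spanned by the powers of $\zeta_+\zeta_-$.

(i) By Lemma~\ref{L1}, $P(y_0,p)\not\equiv0$, so the Taylor series of $P$ is non-zero. Its lowest homogeneous term is an eigenvector of $\cD_0$ with eigenvalue $-\Theta(y_0)$.

(ii) The function $\hat\cH=\cH-V(y_0)$ has lowest term $\zeta_+\zeta_-$. If $Q\neq0$, Lemma~\ref{L2} shows that the lowest term of $Q$ is $\gamma(\zeta_+\zeta_-)^q$, for some $\gamma\neq0$ and $q\geq0$. If $P$ has a lowest term of degree below $2q$, this term lies in the kernel of $\cD_0$. It can then be removed, without changing $\cD P$, by subtracting a multiple of a power of $\hat\cH$. After finitely many such steps $P$ has no terms of degree below $2q$, and its term of degree $2q$ obeys
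\be
\cD_0P_{2q}=2\gamma\,\alpha(y_0)\cE(y_0)\,(\zeta_+\zeta_-)^q\,.
\ee
This is impossible, since the image and the kernel of a diagonalizable operator meet only in zero.
\end{proof}

Rotation supplies parameters to which Lemma~\ref{L3} applies. Take any $y_0$ with $\omega'(y_0)\neq0$, and fix $J$ so that $\omega'(y_0)\cdot J=1$. At $y_0$ we then have $\cE'=-1$ and
\be
V'=2\alpha\cE-\alpha'\cE^2-\frac{2\sqrt f}{r^3}L^2\,.
\ee
For small $L$, the implicit function theorem gives $E=E(L)$ such that, at $y_0$,
\be\label{curve}
V'=0\,,\quad\cE=\frac{\sqrt f}{\alpha r^3}L^2+O(L^4)\,,\quad V''=-2\alpha+O(L^2)\,.
\ee
These values of $c$ violate $|J_j|\leq L$ and are not attained by geodesics. Lemma~\ref{L1} allows us to use them nevertheless.

\subsection{Proof of Theorem~\ref{T2}}

The functions \eqref{all} satisfy \eqref{cons}, so we need only prove the converse. The Killing tensors of rank $s$ form a finite-dimensional space \cite{Thompson,HTY}, on which $\partial_t$ and the torus $U(1)^m$ act and commute. It therefore suffices to consider a Killing tensor $K\neq0$ of weight $k$ that is annihilated by a power of $\partial_t-i\lambda$, for some $\lambda\in\mathbb{C}$.

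Note that $L^2$ is the sum of $\sum_jJ_j^2/\mu_j^2$ and a positive definite form in the other $n-1\geq1$ angular momenta. Hence $E$, $L$, and the $J_j$ have independent differentials on a dense open subset of the phase space. The values of $c$ on any non-empty open set of the phase space thus contain an open subset of $\mathbb{R}^{m+2}$.

{\em Step 1: frequencies.} Suppose first that $\partial_tK=i\lambda K$. Expand $K$ in a Fourier series along the flow of $L$, and let $K_\kappa\neq0$ be a component, $\partial_\chi K_\kappa=i\kappa K_\kappa$. It is conserved, has the same $\lambda$ and $k$, and is polynomial in $p$ of degree at most $s$. By \eqref{cons}, it solves \eqref{P1} when all variables except $y$ and $p$ are held fixed. So \eqref{P1} has a non-zero solution for an open set of $c$, and by Lemma~\ref{L1} for all $c$.

Along the family \eqref{curve}, Lemma~\ref{L3}(i) gives $\Theta(y_0)\in\nu\mathbb{Z}$. As $L\to0$ we have $\Theta(y_0)\to0$, while $\nu^2\to4\alpha(y_0)\neq0$. Therefore $\Theta(y_0)=0$ for all small $L$, that is,
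\be
\frac{\kappa}{r^2}\,L-\frac{\sqrt f}{r^3}(\lambda-k\cdot\omega)\,L^2+O(L^4)=0
\ee
at $y_0$. It follows that $\kappa=0$ and $k\cdot\omega(y_0)=\lambda$. The latter holds throughout the non-empty open set where $\omega'\neq0$, so $k\cdot\omega'$ vanishes there, and it vanishes trivially elsewhere. We conclude that
\be
\partial_\chi K=0\,,\qquad k\in\Lambda\,,\qquad\lambda=k\cdot\omega\,.
\ee

{\em Step 2: radial dependence.} Equation \eqref{cons} now reads $\cD K=0$. Write $K=e^{i\lambda t}(A+pB)$, where $A$ and $B$ are polynomials in $\cH$, $E$, and the momenta on the sphere. Since $V$ is non-constant for a dense set of $c$, Lemma~\ref{L2} and continuity show that $B=0$ and that $A$ has no explicit dependence on $y$. Thus
\be
K=e^{i\lambda t}\sum_{j,l}\cH^{\,j}E^{\,l}\,C_{jl}\,,
\ee
where the $C_{jl}$ are symmetric tensors on the sphere. They have weight $k$ and satisfy $\partial_\chi C_{jl}=0$. They are therefore Killing tensors of the sphere and belong to $\cR_k$, so $K$ is of the form \eqref{all}.

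{\em Step 3: no secular terms.} It remains to show that $\partial_t$ is diagonalizable. If it were not, there would be Killing tensors $K$ and $K^{(1)}\neq0$, of rank $s$ and weight $k$, with
\be
(\partial_t-i\lambda)K=K^{(1)}\,,\qquad(\partial_t-i\lambda)K^{(1)}=0\,.
\ee
By Step 1, $\partial_\chi K^{(1)}=0$ and $\lambda=k\cdot\omega$. Let $K_0$ be the average of $K$ along the flow of $L$. By \eqref{cons}, the pair $(P,Q)=(K_0,K^{(1)})$ solves \eqref{P2}, with $Q\neq0$ for an open set of $c$.

Problem \eqref{P2} also has the solutions $(\cH^j,0)$ with $0\leq j\leq\lfloor s/2\rfloor$. Its solution space thus has dimension at least $\lfloor s/2\rfloor+2$ on an open set, and by Lemma~\ref{L1} for all $c$. On the other hand, for the parameters \eqref{curve} with small $L\neq0$, Lemma~\ref{L3}(ii) gives $Q=0$. Lemma~\ref{L2} then shows that the dimension is $\lfloor s/2\rfloor+1$. This contradiction completes the proof. \qed

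\end{document}
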